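\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HH}{\mathbb H}
\newcommand{\RR}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\tr}{tr}

\title{Stable Constant Mean Curvature Hypersurfaces in $\HH^n$ by Reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gaia, Mazzeo and Miranda showed that, for $n\geq4$ and all $H$ close to $n-1$, the space $\HH^n$ contains a properly embedded, strictly strongly stable hypersurface of constant mean curvature $H$ which has infinitely many ends and is invariant under a Schottky group. We give a short, elementary proof. The hypersurface is obtained by reflecting a single graph over a Euclidean ball with holes. Neither limit sets nor conformally compact geometry are used.
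\end{abstract}

\maketitle

\section{Introduction}

We give an elementary proof of the following theorem of Gaia, Mazzeo and Miranda \cite[Theorem 1]{GMM}.

\begin{theorem}\label{thm:main}
Let $n\geq4$. There is $\delta>0$ such that, whenever $|H-(n-1)|<\delta$, some properly embedded, noncompact hypersurface $\Sigma_H\subset\HH^n$ has constant mean curvature $H$, is strictly strongly stable, has infinitely many ends, and is invariant under a Schottky group.
\end{theorem}

Here $H$ is the trace of the shape operator $A$, so horospheres have $H=n-1$. A constant mean curvature (CMC) hypersurface $\Sigma$ is \emph{strictly strongly stable} if there is $\eta>0$ such that
\begin{equation}\label{eq:stability}
Q_\Sigma(\psi):=\int_\Sigma\Bigl(|\nabla^\Sigma\psi|^2-\bigl(|A|^2-(n-1)\bigr)\psi^2\Bigr)d\mu\ \geq\ \eta\int_\Sigma\psi^2\,d\mu
\qquad\text{for all }\psi\in C_c^\infty(\Sigma).
\end{equation}
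It is \emph{strongly stable} if this holds with $\eta=0$.

The motivation is a Bernstein-type question. By da Silveira \cite{daSilveira}, horospheres are the only complete, noncompact, strongly stable CMC surfaces in $\HH^3$ with $H\geq2$. Chodosh \cite{Chodosh} asked whether the same holds in $\HH^n$ for $H\geq n-1$. Hong \cite{Hong} excluded such hypersurfaces in $\HH^4$ for $H>3$ under finiteness assumptions on the topology. Theorem \ref{thm:main} shows that rigidity fails for all $n\geq4$ and that Hong's assumptions cannot be dropped.

\begin{remark}
Like those of \cite{GMM}, our examples are also connected, simply connected, complete and two-sided, and the Schottky group acts on them cocompactly.
\end{remark}

\subsection{Idea of the proof}
We keep the general plan of \cite{GMM}. One tunes a group so that its conformal boundary is scalar flat, finds CMC hypersurfaces near infinity by perturbation, and deduces stability from a spectral gap. The new point is to use a group generated by reflections. Each step then becomes a computation on one bounded Euclidean domain.

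Let $D_r\subset\RR^{n-1}$ be the unit ball with $k$ holes of radius $r$. In the upper half-space, we look for a CMC graph of height $\sqrt s\,u^{-2/(n-3)}$, with $s$ small, that meets the hemispheres over $\partial D_r$ orthogonally. Orthogonality is a linear Robin condition on $u$. If we write $H=n-1+s\kappa$, the equation at $s=0$ is
\[
-\Delta u=\tfrac{n-3}{2}\,\kappa\,u^{\frac{n+1}{n-3}} .
\]
Two explicit test functions and the divergence theorem show that the first Robin eigenvalue of $D_r$ changes sign at a unique radius $r_*$. One application of the implicit function theorem at the corresponding eigenfunction produces the graphs, with $\kappa$ taking both signs.

Reflection in the hemispheres assembles copies of a graph along a tree of degree $k+1\geq3$. The tree gives infinitely many ends. By a telescoping sum, it also gives a spectral gap of order $s$, whereas the potential in \eqref{eq:stability} is $o(s)$ as $(r,s)\to(r_*,0)$.

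In \cite{GMM} the tuning rests on Sullivan's theorem on the dimension of the limit set, the analyticity of the critical exponent, and Nayatani's theorem. The perturbation uses the Graham--Lee normal form, the Fefferman--Graham expansion and a separate solution of the Yamabe equation. Stability and the count of ends use Brooks' theorem and the \v Svarc--Milnor lemma. None of these is needed here. Our analytic tools are the implicit function theorem, standard linear elliptic theory, and the Poincar\'e and trace inequalities.

\subsection{Related literature}
Wang found strongly stable rotational examples with $H=n-1$ and two ends for all $n\geq4$ \cite{WangOne}, as well as strongly stable tubes with $H>n-1$ in higher dimensions \cite{WangIndex}. These do not have infinitely many ends, and do not cover $H>3$ in $\HH^4$.

Several ideas used below have earlier sources. The link between CMC hypersurfaces near infinity and the Yamabe equation is due to Mazzeo and Pacard \cite{MazzeoPacard}. Our Robin condition is the minimal boundary condition in Escobar's Yamabe problem \cite{Escobar}. LeBrun and Maskit \cite{LeBrunMaskit} obtained scalar-flat metrics by deforming a Kleinian group until the first eigenvalue of the conformal Laplacian changes sign. Like \cite{GMM}, they detect the sign through the dimension of the limit set, following Schoen--Yau \cite{SchoenYau} and Nayatani \cite{Nayatani}. Phillips and Sarnak \cite{PhillipsSarnak} studied eigenvalue problems on hyperbolic domains bounded by disjoint hemispheres. Lemma \ref{lem:gap} is a simple instance of Brooks' theorem \cite{Brooks}, proved in the manner of Cheeger's inequality \cite{Cheeger}.

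\section{Technical setup}

Throughout,
\[
m=n-1\geq3,\qquad a=\frac{m-2}{2}>0,
\]
and $\HH^n=\{(y,z)\in\RR^m\times(0,\infty)\}$ has the metric $g=z^{-2}(|dy|^2+dz^2)$. The symbols $\nabla$ and $\Delta$ are Euclidean. Graphs are oriented by the upward normal, and the shape operator is minus the derivative of the normal.

For a positive $C^2$ function $u$ on a domain in $\RR^m$, put $f=u^{-1/a}$ and $W=(1+s|\nabla f|^2)^{1/2}$, and define the matrix
\[
E_s[u]=f\,\nabla\Bigl(\frac{\nabla f}{W}\Bigr)-\frac{|\nabla f|^2}{W(1+W)}\,I .
\]
This expression is smooth in $s$ across $s=0$.

\begin{lemma}\label{lem:graph}
For $s>0$, the graph $z=\sqrt s\,f(y)$ has shape operator $A=I+sE_s[u]$. Moreover,
\begin{equation}\label{eq:E0}
\tr E_0[u]=-\tfrac1a\,u^{-1-2/a}\Delta u .
\end{equation}
At a point of intersection, the graph is orthogonal to a hemisphere centered at $(p,0)$ if and only if
\begin{equation}\label{eq:orth}
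(y-p)\cdot\nabla u+au=0 .
\end{equation}
\end{lemma}

\begin{proof}
The Euclidean unit normal is $N=(-\sqrt s\,\nabla f,1)/W$. In the coordinates $y$, the Euclidean shape operator is $A^e=\sqrt s\,\nabla(\nabla f/W)$. The conformal change to $g$ gives $A=zA^e+W^{-1}I$. Since $1-W^{-1}=s|\nabla f|^2/(W(1+W))$, the first claim follows. Next, $\tr E_0[u]=f\Delta f-(a+1)|\nabla f|^2$, and substituting $f=u^{-1/a}$ gives \eqref{eq:E0}. Finally, $N$ is orthogonal to $(y-p,\sqrt s f)$ exactly when $f=(y-p)\cdot\nabla f$, which is \eqref{eq:orth}.
\end{proof}

\subsection{A family of reflection groups}
Fix $k\geq2$ disjoint closed balls $\overline B(p_i,R)$, $1\leq i\leq k$, inside the open unit ball of $\RR^m$, such that
\begin{equation}\label{eq:packing}
kR^{m-2}>1 .
\end{equation}
To find them, take a cube of side $\ell$ in the open unit ball and divide it into $k=q^m$ equal cubes. Let the $p_i$ be their centers and let $R=\ell/(3q)$. Then $kR^{m-2}=q^2(\ell/3)^{m-2}>1$ for large $q$.

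For $0<r\leq R$, set $p_0=0$, $r_0=1$ and $r_1=\dots=r_k=r$. The spheres $S_i(r)=\partial B(p_i,r_i)$, $0\leq i\leq k$, bound the compact connected domain
\[
D_r=\overline B(0,1)\setminus\bigcup_{i=1}^kB(p_i,r).
\]
The hemispheres $\Pi_i$ over these spheres are hyperbolic hyperplanes. They bound a closed region $P_r\subset\HH^n$. Let $\sigma_i$ be the reflection in $\Pi_i$, and let $G=\langle\sigma_0,\dots,\sigma_k\rangle$. The next lemma is classical.

\begin{lemma}\label{lem:group}
The group $G$ is the free product of the $k+1$ groups $\langle\sigma_i\rangle\simeq\mathbb Z_2$. The tiles $\gamma P_r$, $\gamma\in G$, form a locally finite family. The tiles $\gamma P_r$ and $\gamma\sigma_iP_r$ intersect in $\gamma\Pi_i$, and all other pairs of tiles are disjoint. The words of even length form a Schottky group $\Gamma$ of index two in $G$.
\end{lemma}

\begin{proof}
Let $U_i$ be the open half-space cut off from $P_r$ by $\Pi_i$, and let $d>0$ be the least distance between two of the $\Pi_i$. Consider a reduced word $\gamma=\sigma_{i_1}\cdots\sigma_{i_l}$ with $l\geq1$. Since $\sigma_iU_j\subset U_i$ for $j\neq i$, we have
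\[
U_{i_1}\supset\sigma_{i_1}U_{i_2}\supset\dots\supset\sigma_{i_1}\cdots\sigma_{i_{l-1}}U_{i_l}.
\]
Consecutive boundaries are at least $d$ apart, and the closure of the last half-space contains $\gamma P_r$. Hence $\gamma\neq1$ and $\operatorname{dist}(P_r,\gamma P_r)\geq(l-1)d$. Together with $P_r\cap\sigma_iP_r=\Pi_i$, this proves the first three claims.

The group $\Gamma$ is generated by the hyperbolic translations $\sigma_i\sigma_0$, $1\leq i\leq k$. The $i$-th of these maps the exterior of $\sigma_0U_i$ onto $U_i$. The $2k$ half-spaces $U_i$, $\sigma_0U_i$ have disjoint closures, also at infinity. So $\Gamma$ is a Schottky group.
\end{proof}

We now choose the radius. In view of \eqref{eq:orth}, define the boundary operator
\begin{equation}\label{eq:B}
\cB u=\pm r_i^{-1}\bigl((y-p_i)\cdot\nabla u+au\bigr)\qquad\text{on }S_i(r),
\end{equation}
with the plus sign only for $i=0$. If $\nu$ is the outer normal of $D_r$, then $\cB u=\partial_\nu u+au$ on $S_0(r)$, and $\cB u=\partial_\nu u-\frac ar u$ on the other spheres. The Robin problem $-\Delta u=\lambda u$, $\cB u=0$ has the quadratic form
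\[
q_r(u)=\int_{D_r}|\nabla u|^2+a\int_{S_0(r)}u^2-\frac ar\sum_{i=1}^k\int_{S_i(r)}u^2 .
\]
Its first eigenvalue $\lambda(r)=\min\{q_r(u):\|u\|_{L^2(D_r)}=1\}$ is simple. It has a smooth eigenfunction $\varphi_r$, which is positive up to the boundary by Hopf's lemma. Pulling $q_r$ back to a fixed domain by diffeomorphisms that depend smoothly on $r$ shows that $\lambda$ is continuous. Green's formula gives
\begin{equation}\label{eq:green}
\lambda(r)\int_{D_r}\varphi_r\,w=-\int_{D_r}\varphi_r\,\Delta w+\int_{\partial D_r}\varphi_r\,\cB w
\qquad\text{for all }w\in C^2(D_r).
\end{equation}

\begin{theorem}\label{thm:radius}
There is $r_*\in(0,R)$ such that $\lambda(r_*)=0$, $\lambda(r)>0$ for $r<r_*$, and $\lambda(r)<0$ for $r>r_*$.
\end{theorem}

\begin{proof}
By \eqref{eq:packing}, $q_R(1)=a\,|S^{m-1}|\,(1-kR^{m-2})<0$. Hence $\lambda(R)<0$.

Next consider the harmonic function $w=C+\sum_{i=1}^k|y-p_i|^{2-m}$. Fix $C>0$ so large that $\cB w>0$ on the unit sphere. On the other spheres, $\cB w=ar^{1-m}+O(r^{-1})$, which is positive for small $r$. By \eqref{eq:green}, $\lambda(r)>0$ for such $r$. Therefore $\lambda$ vanishes at some $r_*\in(0,R)$.

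Finally, let $r<r'$ and $u=\varphi_r$. Put $Z_i=(y-p_i)/|y-p_i|^2$, so that $\operatorname{div}Z_i=2a|Z_i|^2$. The divergence theorem on the annuli $\mathcal A_i=\{r<|y-p_i|<r'\}$ gives
\[
q_r(u)-q_{r'}(u)=\sum_{i=1}^k\int_{\mathcal A_i}\Bigl(|\nabla u|^2+a\operatorname{div}(u^2Z_i)\Bigr)
=\sum_{i=1}^k\int_{\mathcal A_i}\Bigl(|\nabla u+auZ_i|^2+a^2u^2|Z_i|^2\Bigr)>0 .
\]
Thus $\lambda(r)\leq0$ implies $\lambda(r')<0$. Taking $r=r_*$, and then $r'=r_*$, gives the two signs.
\end{proof}

From now on we write $D=D_{r_*}$, $S_i=S_i(r_*)$ and $\varphi=\varphi_{r_*}$. The last lemma of this section will provide the spectral gap. It involves $G$ only as an abstract group, so it does not depend on $r$.

\begin{lemma}\label{lem:gap}
There is a constant $C_D$ with the following property. Suppose that functions $\psi_\gamma\in C^1(D)$, $\gamma\in G$, vanish for all but finitely many $\gamma$, and that $\psi_\gamma=\psi_{\gamma\sigma_i}$ on $S_i$ for all $\gamma$ and $i$. Then
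\[
\sum_\gamma\int_D\psi_\gamma^2\leq C_D\sum_\gamma\int_D|\nabla\psi_\gamma|^2 .
\]
\end{lemma}

\begin{proof}
Let $t_\gamma$ and $t_{\gamma,i}$ be the averages of $\psi_\gamma^2$ over $D$ and $S_i$. The $W^{1,1}$ trace and Poincar\'e inequalities, applied to $\psi_\gamma^2-t_\gamma$, give
\[
|t_\gamma-t_{\gamma,i}|\leq C\int_D|\psi_\gamma|\,|\nabla\psi_\gamma|
\]
with $C$ depending only on $D$. Let $|\gamma|$ denote word length, and put $e_{\gamma,i}=|\gamma\sigma_i|-|\gamma|=\pm1$. Replacing $\gamma$ by $\gamma\sigma_i$ preserves $t_{\gamma,i}$ and reverses $e_{\gamma,i}$, so $\sum_{\gamma,i}e_{\gamma,i}t_{\gamma,i}=0$. For each $\gamma$ at most one $e_{\gamma,i}$ is negative, so $\sum_ie_{\gamma,i}\geq k-1\geq1$. Therefore
\[
\sum_\gamma t_\gamma\leq\sum_{\gamma,i}e_{\gamma,i}(t_\gamma-t_{\gamma,i})\leq(k+1)C\sum_\gamma\int_D|\psi_\gamma|\,|\nabla\psi_\gamma| .
\]
The Cauchy--Schwarz inequality finishes the proof.
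\end{proof}

\section{Proof of the main theorem}

We first construct one compact piece of the hypersurface. Fix $\alpha\in(0,1)$.

\begin{theorem}\label{thm:piece}
There is a continuous function $\kappa(r,s)$ on a neighborhood of $(r_*,0)$ such that $\kappa(r,0)$ has the sign of $r_*-r$ and the following holds. For $(r,s)$ in this neighborhood with $s>0$, there is a $C^{2,\alpha}$ embedding $X\colon D\to P_r$, with $X^{-1}(\Pi_i)=S_i$ for all $i$, such that:
\begin{enumerate}
\item $M=X(D)$ has constant mean curvature $m+s\kappa(r,s)$ and meets each $\Pi_i$ orthogonally;
\item $s\,X^*g\to\varphi^{2/a}|dx|^2$ uniformly as $(r,s)\to(r_*,0)$;
\item $s^{-1}(|A|^2-m)\to0$ uniformly as $(r,s)\to(r_*,0)$.
\end{enumerate}
\end{theorem}

\begin{proof}
The boundary of the graph has to lie on the hemispheres, so we let its domain move. Let $r_i^*$ be the radius of $S_i$. Choose $V_0,\dots,V_k\in C_c^\infty(\RR^m,\RR^m)$ such that $V_i(x)=(x-p_i)/r_i^*$ on $S_i$ and $V_i=0$ on $S_j$ for $j\neq i$. For $(r,s,v)$ near $(r_*,0,\varphi)$ in $\RR^2\times C^{2,\alpha}(D)$, set
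\begin{equation}\label{eq:Phi}
\Phi(x)=x+\sum_{i=0}^k\Bigl(\sqrt{r_i^2-s\,v(x)^{-2/a}}-r_i^*\Bigr)V_i(x),\qquad u=v\circ\Phi^{-1}.
\end{equation}
For $s>0$, the map
\[
X=\bigl(\Phi,\sqrt s\,v^{-1/a}\bigr)
\]
parametrizes the graph of $\sqrt s\,u^{-1/a}$ over $\Phi(D)$. Define
\[
\cF(r,s,v,\kappa)=\Bigl((\tr E_s[u])\circ\Phi-\kappa,\ \ (\cB u)\circ\Phi\big|_{\partial D},\ \ \int_D(v-\varphi)\varphi\Bigr),
\]
where $\cB$ is given on $\Phi(S_i)$ by the formula \eqref{eq:B}. Lemma \ref{lem:Phi} in the appendix checks that $X$ embeds $D$ in $P_r$ with $X^{-1}(\Pi_i)=S_i$, and that $\cF$ is a smooth map into $C^{0,\alpha}(D)\times C^{1,\alpha}(\partial D)\times\RR$. By Lemma \ref{lem:graph}, a zero of $\cF$ with $s>0$ gives a hypersurface satisfying (1).

At $(r,s)=(r_*,0)$ the map $\Phi$ is the identity for every $v$. Since $\Delta\varphi=0$ and $\cB\varphi=0$, equation \eqref{eq:E0} shows that $\cF(r_*,0,\varphi,0)=0$. It also shows that the derivative of $\cF$ in $(v,\kappa)$ at this point is
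\[
L(w,t)=\Bigl(-\tfrac1a\,\varphi^{-1-2/a}\Delta w-t,\ \ \cB w,\ \ \int_Dw\varphi\Bigr).
\]
By Schauder theory \cite[Theorem 6.31]{GT}, the map $w\mapsto(\Delta w,\partial_\nu w+w)$ is an isomorphism from $C^{2,\alpha}(D)$ onto $C^{0,\alpha}(D)\times C^{1,\alpha}(\partial D)$. Hence $L$ is a compact perturbation of an isomorphism, and it is invertible if it is injective. Suppose that $L(w,t)=0$. Then \eqref{eq:green} gives $at\int_D\varphi^{2+2/a}=0$, so $t=0$. Thus $w$ is a first eigenfunction orthogonal to $\varphi$, and so $w=0$.

The implicit function theorem now gives a solution $(v,\kappa)$ of $\cF=0$ that depends continuously on $(r,s)$ and equals $(\varphi,0)$ at $(r_*,0)$.

For $s=0$, the positive function $u$ is defined on $D_r$ and satisfies $-\Delta u=a\kappa(r,0)u^{1+2/a}$ and $\cB u=0$. By \eqref{eq:green},
\[
\lambda(r)\int_{D_r}\varphi_r\,u=a\,\kappa(r,0)\int_{D_r}\varphi_r\,u^{1+2/a}.
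\]
By Theorem \ref{thm:radius}, $\kappa(r,0)$ therefore has the sign of $r_*-r$.

For $s>0$ we have
\[
s\,X^*g=v^{2/a}\bigl(|d\Phi|^2+s\,|d(v^{-1/a})|^2\bigr),\qquad
s^{-1}(|A|^2-m)=2\kappa+s\tr\bigl(E_s[u]^2\bigr).
\]
As $(r,s)\to(r_*,0)$, we have $\kappa\to0$, while $v\to\varphi$ and $\Phi\to\mathrm{id}$ in $C^2$. In particular $E_s[u]$ stays bounded. This proves (2) and (3).
\end{proof}

We now extend $M$ by reflection, setting
\[
\Sigma_{r,s}=\bigcup_{\gamma\in G}\gamma M .
\]

\begin{theorem}\label{thm:reflect}
If $(r,s)$ is close enough to $(r_*,0)$ and $s>0$, then $\Sigma=\Sigma_{r,s}$ is a smooth, properly embedded, two-sided hypersurface with constant mean curvature $m+s\kappa(r,s)$. It is connected, simply connected and strictly strongly stable, and it has infinitely many ends. The Schottky group $\Gamma$ acts on it cocompactly.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:group}, the compact pieces $\gamma M$ form a locally finite family. The pieces $\gamma M$ and $\gamma\sigma_iM$ meet in the sphere $\gamma X(S_i)$, and there are no other intersections.

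To check smoothness along $X(S_i)$, move $\Pi_i$ to $\{y_1=0\}$ by an isometry. By orthogonality, near a boundary point $M$ is the graph, over half of its tangent plane, of a $C^{2,\alpha}$ function whose $y_1$-derivative vanishes on $\{y_1=0\}$. The even extension of this function is $C^{2,\alpha}$ and describes $M\cup\sigma_iM$. The normal along $X(S_i)$ is fixed by $\sigma_i$, so the normals of the pieces fit together. Thus $\Sigma$ is a two-sided, properly embedded CMC hypersurface without boundary, and it is smooth by elliptic regularity. It is invariant under $\Gamma$ and equals $\Gamma(M\cup\sigma_0M)$.

The pieces are simply connected because $m\geq3$, and they are glued along spheres in the pattern of a tree. Hence $\Sigma$ is connected and simply connected. Removing the compact set $\bigcup_{|\gamma|\leq j}\gamma M$ leaves $(k+1)k^j$ unbounded components, so $\Sigma$ has infinitely many ends.

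Finally, let $\psi\in C_c^\infty(\Sigma)$. Since $\sigma_i\circ X=X$ on $S_i$, Lemma \ref{lem:gap} applies to the functions $\psi_\gamma=\psi\circ\gamma\circ X$. By Theorem \ref{thm:piece}(2), for $(r,s)$ near $(r_*,0)$ the metrics $s\,X^*g$ are uniformly equivalent to the Euclidean metric on $D$. Taking the factor $s$ into account, we obtain
\[
\int_\Sigma|\nabla^\Sigma\psi|^2\,d\mu\geq cs\int_\Sigma\psi^2\,d\mu
\]
with $c>0$ independent of $r$, $s$ and $\psi$. By Theorem \ref{thm:piece}(3), $|A|^2-m\leq cs/2$ on $\Sigma$ once $(r,s)$ is close enough to $(r_*,0)$. Then \eqref{eq:stability} holds with $\eta=cs/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Choose $r_-<r_*<r_+$ and $s_0>0$ such that Theorem \ref{thm:reflect} applies on $[r_-,r_+]\times(0,s_0]$. Since $\kappa(r_-,0)>0>\kappa(r_+,0)$, we can fix $s\in(0,s_0]$ with $\kappa(r_-,s)>0>\kappa(r_+,s)$. Put
\[
\delta=s\min\{\kappa(r_-,s),\,-\kappa(r_+,s)\}.
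\]
If $|H-m|<\delta$, the intermediate value theorem gives $r\in(r_-,r_+)$ with $m+s\kappa(r,s)=H$. Take $\Sigma_H=\Sigma_{r,s}$.
\end{proof}

\appendix

\section{Technical computations}

It remains to verify the properties of the change of variables \eqref{eq:Phi}.

\begin{lemma}\label{lem:Phi}
For $(r,s,v)$ near $(r_*,0,\varphi)$, the map $\Phi$ is an embedding of $D$. If $s=0$, it maps $D$ onto $D_r$ and $S_i$ onto $S_i(r)$. If $s>0$, then $X$ embeds $D$ in $P_r$ and $X^{-1}(\Pi_i)=S_i$. The map $\cF$ is smooth.
\end{lemma}

\begin{proof}
The map $\Phi$ is $C^1$-close to the identity, so it is an embedding, and hence so is $X$. On $S_i$ we have $\Phi-p_i=(r_i^2-sv^{-2/a})^{1/2}\,V_i$ and $|V_i|=1$. For $s=0$, formula \eqref{eq:Phi} defines a small, compactly supported perturbation of the identity of $\RR^m$. This is a diffeomorphism taking each $S_i$ to $S_i(r)$, and so it takes $D$ to $D_r$.

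For $s>0$, consider the function
\[
h_i=|X-(p_i,0)|^2-r_i^2=|\Phi-p_i|^2+sv^{-2/a}-r_i^2 .
\]
It vanishes on $S_i$. It is $C^1$-close to $|x-p_i|^2-(r_i^*)^2$, which vanishes only on $S_i$ and has nonzero normal derivative there. The two functions therefore have the same sign on $D\setminus S_i$. This says that $X(D)\subset P_r$ and $X^{-1}(\Pi_i)=S_i$.

By the chain rule, $(\nabla u)\circ\Phi=(d\Phi^{\mathsf T})^{-1}\nabla v$, and the same rule applied to $\nabla u$ gives $(\nabla^2u)\circ\Phi$. So the first component of $\cF$ is a smooth function of $(x,r,s,\kappa,v,\nabla v,\nabla^2v)$, and the second is a smooth function of $(x,r,s,v,\nabla v)$. Composition with a smooth function is a smooth operation on H\"older spaces, and the third component is affine.
\end{proof}

\end{document}
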